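# Disk-Type Free Boundaries in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerison and Kamburov asked two questions about classical solutions of the one-phase problem in three dimensions whose positive and zero phases are contractible. Is an entire solution flat? Does a solution in a ball satisfy an interior curvature estimate? We answer the second question in the negative, with an explicit solution whose free boundary is a paraboloid of revolution. Both answers become affirmative when the phases are contractible uniformly at all scales. The first is also affirmative when the zero phase is convex or has positive density at infinity; without an additional hypothesis it remains open. We also prove their two conjectures on removable singularities in three dimensions, and we disprove their conjecture on topologically one-dimensional solutions of semilinear equations.

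## 1. Introduction

Let $D\subset\mathbb R^3$ be open. Critical points of the Alt–Caffarelli functional [AC]
$$J(v,D)=\int_D\big(|\nabla v|^2+1_{\{v>0\}}\big)\,dx,\qquad v\ge 0,$$
solve the one-phase problem
$$\Delta u=0\ \text{ in }\Omega,\qquad |\nabla u|=1\ \text{ on }F. \tag{1.1}$$
Here $\Omega=\{u>0\}$ is the *positive phase*, $Z=\{u=0\}$ is the *zero phase*, and $F=D\cap\partial\Omega$ is the *free boundary*. We study solutions that need not minimize $J$, and ask how far their topology determines their shape.

**Definition 1.1.** A continuous function $u\geq 0$ on $D$ is a *classical solution* if $F$ is a smooth surface with $\Omega$ on one side and $Z$ on the other, $u$ is smooth in $\Omega\cup F$, and (1.1) holds.

We write $B_r(y)$ for the open ball with center $y$ and radius $r$, and $B_r=B_r(0)$. The simplest solutions are the *half-space solutions* $((x-y)\cdot e)^+$, $|e|=1$.

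In the plane, topology gives strong control. Jerison and Kamburov [JK1] described the solutions in a disk with simply connected positive phase. In particular, a free boundary consisting of a single arc has universally bounded curvature in a smaller disk.

Their model was the theory of embedded minimal disks in $\mathbb R^3$. Colding and Minicozzi [CM] showed that such a disk resembles a helicoid wherever its curvature is large, and that it obeys a curvature estimate near any plane that it approaches from one side. Meeks and Rosenberg [MR] deduced that the plane and the helicoid are the only properly embedded, simply connected minimal surfaces.

The first three-dimensional problem posed in [JK2] is the free boundary counterpart of these results.

**Question** ([JK2, Question 8.7]). Let $u$ be a classical solution in $D$ such that $\Omega$ and $Z$ are contractible.

**(I)** If $D=\mathbb R^3$, must $u$ be a half-space solution?

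**(II)** If $D=B_1$, is $F$ smooth with uniform bounds in $B_c$, for an absolute constant $c>0$?

Our main theorem says that the answer to (II) is no.

**Theorem 1.2.** *There is a classical solution in the half-space $\{x_3>-2\}$ whose zero phase is the solid paraboloid $\{x_1^2+x_2^2\le 4(x_3+1)\}$.*

*Consequently, for every $\tau\in(0,1/2)$ there is a classical solution $u_\tau$ in $B_1$ with contractible phases, whose zero phase is convex and whose free boundary is the embedded disk*
$$F(u_\tau)=\{x\in B_1:\ x_1^2+x_2^2=4\tau(1+x_3-\tau)\}.$$
*This disk passes within $2\sqrt\tau$ of the origin, and at each of its points one principal curvature is at least $(8\tau)^{-1/2}$.*

The disks $F(u_\tau)$ lie in slabs of width $O(\sqrt\tau)$, so the analogue of the one-sided curvature estimate fails too.

The reason is that the topological hypothesis does not pass to smaller balls. A minimal disk meets every smaller ball in disks, by the convex hull property. The disk $F(u_\tau)$ is a thin finger whose tip lies near $\partial B_1$, and it meets $B_{1/2}$ in an annulus when $\tau$ is small. We show that this is the only difficulty: if contractibility is imposed uniformly on all balls, the curvature estimate holds.

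The known classification theorems in three dimensions assume stability, finite index or homogeneity.

- Stable entire solutions are flat [CFFS], and this remains true in $\mathbb R^4$ [FS].
- Entire solutions of finite index are axially symmetric [FFS].
- A homogeneous solution is a half-space solution if its positive phase meets the sphere in a disk [S1], and it is the Alt–Caffarelli cone if the intersection is an annulus [PZ, S2].

Without such assumptions there are many examples, including cones with many boundary components [HKM] and periodic solutions [BK].

Our construction solves a Cauchy problem for the Laplacian by Riemann's method in the complex domain. The use of this method for axially symmetric free surfaces goes back to Garabedian [G]. The positive results rest on the monotonicity formula of Weiss [W], the compactness theory of Kriventsov and Weiss [KW], and the Hopf differential argument of Nitsche [N] in the form given by Souam [S1].

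Section 2 states the remaining results, and Section 3 proves Theorem 1.2. Section 4 treats limits of classical solutions. These are used in Section 5 for the rigidity theorems and in Section 6 for removable singularities. Section 7 concerns semilinear equations, and Section 8 discusses what is left open.

## 2. Main results

We begin with part (I) of the Question. A *blow-down* of an entire solution $u$ is a locally uniform limit of $u(R_kx)/R_k$ with $R_k\to\infty$.

**Theorem 2.1.** *Let $u$ be a classical solution in $\mathbb R^3$ with contractible phases. Then $u$ is a half-space solution if either*

*(a) $\limsup_{R\to\infty}R^{-3}|Z\cap B_R|>0$, or*

*(b) $Z$ is convex.*

*If $u$ is not a half-space solution, every blow-down of $u$ has the form $s|x\cdot e|$ with $s\ge 0$.*

Thus, among solutions with convex zero phase, (I) and (II) have opposite answers.

**Definition 2.2.** Let $\Lambda\ge1$. The phases are *$\Lambda$-uniformly contractible* in $D$ if, whenever $B_{\Lambda r}(y)\subset D$, the inclusions
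$$\Omega\cap B_r(y)\to\Omega\cap B_{\Lambda r}(y),\qquad Z\cap B_r(y)\to Z\cap B_{\Lambda r}(y)$$
are null-homotopic. There is no condition on a phase that misses $B_r(y)$.

**Theorem 2.3.** *If a classical solution in $B_1$ has $\Lambda$-uniformly contractible phases, then the curvature of $F\cap B_{1/2}$ is at most $C(\Lambda)$. A classical solution in $\mathbb R^3$ with nonempty, uniformly contractible phases is a half-space solution.*

Next let $L$ be either $\{0\}$ or a line through $0$. Put $d(x)=\operatorname{dist}(x,L)$ and $N_\delta=\{d\le\delta\}$.

**Theorem 2.4.** *For every $\gamma>0$ there are $\varepsilon,\delta_0>0$ and $C$ with the following property. Let $0<\delta\le\delta_0$, and let $u$ be a classical solution in $B_1\setminus N_\delta$ with contractible phases. Suppose that $u>0$ where $x_1>\varepsilon$ and $u=0$ where $x_1<-\varepsilon$. Then*
$$F\cap B_{1/2}\setminus N_{C\delta}=\{x_1=g(x_2,x_3)\}\cap B_{1/2}\setminus N_{C\delta}$$
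*for a function $g$ with Lipschitz constant at most $\gamma$.*

This proves Conjectures 8.10 and 8.11 of [JK2]. In the printed statement of Conjecture 8.10 the axis of the cylinder is normal to the plane $\{x_1=0\}$, whereas the motivating example has it tangent. We allow any axis.

Conjecture 8.12 of [JK2] predicts, for $n\le3$ and $0\le f\in C_0^\infty(\mathbb R)$, that an entire solution of $\Delta u=f(u)$ is one-dimensional if it has the form $U\circ\Phi$, with $\Phi$ a homeomorphism of $\mathbb R^n$ and $U=\alpha x_1^+-\beta x_1^-$ a solution of the limiting free boundary problem. This fails for $n=3$.

**Theorem 2.5.** *For every $f\in C_0^\infty(\mathbb R)$ there is a solution of $\Delta u=f(u)$ in $\mathbb R^3$ that is not one-dimensional, and for which $x\mapsto(u(x),x_1,x_2)$ is a homeomorphism of $\mathbb R^3$.*

The solution has cubic growth. The conjecture has no growth hypothesis, and our example says nothing about solutions of linear growth.

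## 3. The paraboloid solution

Let $\rho=(x_1^2+x_2^2)^{1/2}$. Introduce parabolic coordinates $\xi,\eta\geq 0$ by
$$x_3=\xi^2-\eta^2,\qquad \rho=2\xi\eta .$$
Then $|x|=\xi^2+\eta^2$. The functions $\xi^2,\eta^2=(|x|\pm x_3)/2$ are analytic away from the origin, and the solid paraboloid of Theorem 1.2 is $\{\eta\le1\}$. On axially symmetric functions,
$$\Delta=\frac{\mathcal L_\xi+\mathcal L_\eta}{4(\xi^2+\eta^2)},\qquad \mathcal L_t:=\partial_t^2+\frac1t\partial_t. \tag{3.1}$$
Also $|\nabla\eta|=\frac12(\xi^2+\eta^2)^{-1/2}$. We therefore need a positive solution of the Cauchy problem
$$\mathcal L_\xi u+\mathcal L_\eta u=0\ \text{ for }\eta>1,\qquad u=0,\quad u_\eta=2\sqrt{1+\xi^2}\ \text{ for }\eta=1. \tag{3.2}$$

**Proposition 3.1.** *For $\eta\ge1$ and $x_3>-2$, set*
$$u=\frac1\pi\int_{-\log\eta}^{\log\eta}\int_0^\pi\Big(x_3+2\eta\cosh\alpha+2i\xi\sqrt{1+\eta^2-2\eta\cosh\alpha}\,\cos\phi\Big)^{1/2}d\phi\,d\alpha, \tag{3.3}$$
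*using the principal square root. Then $u$ is real analytic in $x$ up to $\{\eta=1\}$, is positive for $\eta>1$, and solves (3.2).*

*Proof.* The function
$$G(x)=\frac1{2\pi}\int_0^{2\pi}\big(1+x_3+i(x_1\cos\phi+x_2\sin\phi)\big)^{1/2}\,d\phi$$
is harmonic in $\{x_3>-1\}$, because each integrand is. It is axially symmetric, hence an analytic function of $(\rho^2,x_3)$. It is real, by the substitution $\phi\mapsto\phi+\pi$. It is positive, because the radicand has positive real part.

Express $G$ in parabolic coordinates $(\xi,R)$, and put $q=R^2$:
$$m(\xi,q)=\frac1\pi\int_0^\pi\big(1+\xi^2-q+2i\xi\sqrt q\,\cos\phi\big)^{1/2}d\phi,\qquad 0\le q<1+\xi^2 .$$
Then $m$ is positive and analytic in $(\xi^2,q)$ up to $q=0$. By (3.1),
$$\mathcal L_\xi m+4(q\,m_{qq}+m_q)=0,\qquad m(\xi,0)=\sqrt{1+\xi^2}. \tag{3.4}$$

Now let $s=\log\eta$, and for $|\alpha|\le s$ put
$$q(s,\alpha)=(e^{s+\alpha}-1)(e^{s-\alpha}-1)=1+\eta^2-2\eta\cosh\alpha\ge0 .$$
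In the region considered,
$$1+\xi^2-q=x_3+2\eta\cosh\alpha\ge x_3+2>0 .$$
So $M(\xi,s,\alpha)=m(\xi,q(s,\alpha))$ is defined and positive, and (3.3) reads
$$u=\int_{-s}^sM(\xi,s,\alpha)\,d\alpha .$$
Thus $u>0$ for $s>0$. The substitution $\alpha=s\theta$ shows that $u$ is analytic in $(\xi^2,s)$ up to $s=0$, and hence in $x$. At $s=0$ we have $u=0$ and $u_\eta=u_s=2\sqrt{1+\xi^2}$.

It remains to verify the equation. With $A=e^{s+\alpha}$ and $B=e^{s-\alpha}$ we have
$$\partial_s^2-\partial_\alpha^2=4AB\,\partial_A\partial_B,\qquad AB=\eta^2,\qquad q=(A-1)(B-1).$$
Therefore (3.4) gives
$$M_{ss}-M_{\alpha\alpha}=4\eta^2(q\,m_{qq}+m_q)=-\eta^2\mathcal L_\xi M .$$
On the lines $\alpha=\pm s$ we have $q=0$. There $M=\sqrt{1+\xi^2}$ is independent of $s$, so $M_s=\mp M_\alpha$. Differentiating under the integral,
$$u_{ss}=M_s\big|_{\alpha=s}+M_s\big|_{\alpha=-s}+\int_{-s}^sM_{ss}\,d\alpha=\int_{-s}^s(M_{ss}-M_{\alpha\alpha})\,d\alpha=-\eta^2\mathcal L_\xi u .$$
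Since $\partial_s^2=\eta^2\mathcal L_\eta$, this is (3.2). ∎

*Proof of Theorem 1.2.* Extend $u$ by zero to $\{\eta\le1\}$. By Proposition 3.1, it is a classical solution in $\{x_3>-2\}$.

Let $\ell=1/\tau$ and $p=(0,0,\ell-2)$. The ball $B=B_\ell(p)$ lies in $\{x_3>-2\}$, and $p$ is an interior point of $Z$. Put $t=x_3+2$. Then $\partial B$ is given by $\rho^2=2\ell t-t^2$, and $Z$ by $\rho^2\le4(t-1)$. So a point of $\partial B$ lies in the closed paraboloid exactly when
$$t^2-(2\ell-4)t-4\ge0 .$$
This quadratic has one positive root $t_+$, and $1<t_+<2\ell$. Hence $F\cap B$ is the disk $F\cap\{t<t_+\}$, and the part of $\partial B$ outside the paraboloid is the open cap $\{t<t_+\}$.

The set $Z\cap B$ is convex. A ray from $p$ meets $\Omega\cap B$ exactly when it passes through that cap, and it then does so in an open interval whose endpoints vary continuously. So $\Omega\cap B$ is homeomorphic to the product of the cap and an interval. Both phases are therefore contractible in $B$.

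Set $u_\tau(x)=\tau\,u(p+x/\tau)$. Its free boundary is $\rho^2=4\tau(1+x_3-\tau)$. The principal curvature of this surface along its circles of latitude is
$$(\rho^2+4\tau^2)^{-1/2}=\big(4\tau(1+x_3)\big)^{-1/2}\ge(8\tau)^{-1/2}.$$
At $x_3=0$ the surface is a circle of radius less than $2\sqrt\tau$. ∎

**Remark 3.2.** Formula (3.3) gives $u_\tau\le C\sqrt\tau\log(1/\tau)$. So the nondegeneracy estimate $\sup_{B_r(y)}u\ge cr$ for $y\in F$, which follows from simple connectivity in the plane [JK1], also fails in three dimensions.

## 4. Limits of classical solutions

We first recall the Lipschitz bound. It follows from Harnack's inequality and the Hopf barrier; see [AC] or [JK1].

**Lemma 4.1.** *Let $u$ be a classical solution in $D$, let $x\in\Omega$, and let $t=\operatorname{dist}(x,Z)$. If $\overline{B_t(x)}\subset D$, then $u(x)\le Ct$ and $|\nabla u(x)|\le C$, with $C$ absolute.*

Following [KW], a *variational solution* is a pair $(u,\chi)$ with these properties. The function $u\ge0$ is locally Lipschitz and harmonic in $\{u>0\}$. The function $\chi$ takes values in $\{0,1\}$ and satisfies $\chi\ge1_{\{u>0\}}$. Finally,
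$$\int\big(|\nabla u|^2+\chi\big)\operatorname{div}X-2\nabla u\cdot DX\,\nabla u=0 \tag{4.1}$$
for all compactly supported Lipschitz vector fields $X$. A classical solution gives such a pair, with $\chi=1_\Omega$.

Put $\omega=|B_1|$, and define the Weiss energy
$$W(y,r)=r^{-3}\int_{B_r(y)}\big(|\nabla u|^2+\chi\big)-r^{-4}\int_{\partial B_r(y)}u^2 .$$
We use the following facts from [W] and [KW, Section 3].

**(W1)** $\partial_rW(y,r)=2r^{-5}\int_{\partial B_r(y)}(u-(x-y)\cdot\nabla u)^2$. So $W(y,\cdot)$ is nondecreasing, and it is constant exactly when $u$ is homogeneous of degree one about $y$.

**(W2)** If $u(y)=0$, then $W(y,0+)=\lim_{r\to0}r^{-3}|\{\chi=1\}\cap B_r(y)|$. If $u$ is homogeneous about $y$, the quotient equals $W(y,r)$ for every $r$. At a free boundary point of a classical solution, $W(y,r)\ge\omega/2$.

**(W3)** A sequence of variational solutions with locally uniform bounds on $u$ and $\nabla u$ has a subsequence converging to a variational solution. The functions $u$ converge locally uniformly and in $H^1_{\rm loc}$, and the functions $\chi$ converge in $L^1_{\rm loc}$. In particular $W$ converges.

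For (W3), note that $\chi$ is locally bounded in $BV$, and that $\int|\nabla u|^2\varphi=\frac12\int u^2\Delta\varphi$.

It follows that blow-ups at zeros of $u$ are homogeneous, as are blow-downs of globally Lipschitz solutions. For the latter, $W(y,\infty)$ does not depend on $y$.

Two direct consequences of (4.1) will be used. First, $\chi$ is constant on any connected open set where $u=0$. Second, suppose that $u$ vanishes on a plane and is $C^1$ up to it from each side, with slopes $\alpha_\pm$, and that $\chi$ has constant values $\chi_\pm$ on the two sides. Then
$$\alpha_+^2-\chi_+=\alpha_-^2-\chi_- . \tag{4.2}$$

Call a pair *$\sigma$-flat in $B_r(y)$ with normal $e$* if
$$\sup_{B_r(y)}\big|u-((x-y)\cdot e)^+\big|\le\sigma r,\qquad \int_{B_r(y)}\big|\chi-1_{\{(x-y)\cdot e>0\}}\big|\le\sigma r^3 .$$

**Lemma 4.2.** *There is $\sigma_0>0$ such that the following holds for classical solutions in $B_1$.*

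*(a) If $u\le\sigma_0$ and $|\Omega|\le\sigma_0$, then $u=0$ in $B_{1/2}$.*

*(b) If $u$ is $\sigma_0$-flat in $B_1$, then $F\cap B_{1/2}$ is a single graph. This graph, and $u$ on its positive side, satisfy absolute bounds on derivatives of every order.*

*Proof.* (a) Since $u$ is subharmonic, Caccioppoli's inequality gives $W(y,1/4)\le C\sigma_0$ for $y\in B_{1/2}$. By (W2), $B_{1/2}$ contains no free boundary point. So it lies in one phase, which must be $Z$.

(b) Fix a small $t>0$, and decrease $\sigma_0$ accordingly. By (a), rescaled, $u$ vanishes on $B_{3/4}\cap\{x\cdot e<-2t\}$. Hence
$$(x\cdot e-3t)^+\le u\le(x\cdot e+3t)^+\quad\text{in }B_{3/4}.$$
The flatness theorem [DS] gives a $C^{1,\alpha}$ graph, and higher regularity follows from [KN]. ∎

In particular, if classical solutions converge as pairs to a half-space solution, they converge smoothly up to the free boundary.

**Lemma 4.3.** *Let $(U,\chi)$ be a variational solution in $\mathbb R^3$ with $U$ homogeneous of degree one, and let $\Theta=W(0,1)$.*

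*(a) If $\Theta=\omega$, then $U=s|x\cdot e|$ for some $s\geq0$. If $\Theta=\omega/2$, then $(U,\chi)$ is a half-space solution.*

*(b) Suppose that $0<\Theta<\omega$, and that $(U,\chi)$ is a limit of classical solutions $u_k$ on balls exhausting $\mathbb R^3$. Then $\{U>0\}\cap S^2$ has nonempty smooth boundary $\Gamma$. Away from the origin, $F(u_k)$ converges smoothly and with multiplicity one to the cone over $\Gamma$.*

*(c) If in (b) the curve $\Gamma$ is connected, then $(U,\chi)$ is a half-space solution.*

*Proof.* (a) Let $\Theta=\omega$. Then $\chi=1$ almost everywhere. At any zero $y$ of $U$ we have $W(y,0+)=\omega=W(y,\infty)$. So $U$ is homogeneous about $y$ as well as about $0$, and is therefore invariant in the direction $y$. Thus the zero set is a linear subspace.

If that subspace had codimension at least two, it would be removable, and $U$ would be harmonic. This contradicts the minimum principle. So either $U\equiv0$, or the zero set is a plane and $U$ is linear on each side. The two slopes agree by (4.2).

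Let $\Theta=\omega/2$. Then $\chi$ is not constant, so $U\not\equiv0$. A component of $\{U>0\}\cap S^2$ has area at most $2\pi$ and first Dirichlet eigenvalue $2$. By the equality case of the Faber–Krahn inequality, $U=\alpha(x\cdot e)^+$. Then $\chi=1_{\{U>0\}}$, and (4.2) gives $\alpha=1$.

(b) Let $y\neq0$ be a zero of $U$, and let $(V,\chi')$ be a blow-up at $y$. Its Weiss energy is $W(y,0+)\le W(y,\infty)=\Theta<\omega$, so $\chi'\not\equiv1$.

The function $V$ is homogeneous and invariant in the direction $y$, so it depends on two variables. Each component of $\{V>0\}$ is therefore a half-space on which $V$ is linear. There cannot be two components, since $\chi'\not\equiv1$. By (4.2), either $(V,\chi')=(0,0)$ or $(V,\chi')$ is a half-space solution.

Now apply Lemma 4.2 to $u_k$ in a small ball about $y$. In the first case $u_k$ vanishes near $y$ for large $k$. In the second case $F(u_k)$ is a single graph near $y$, with uniform bounds. This gives the smooth convergence, and shows that $\chi=1_{\{U>0\}}$. The curve $\Gamma$ is nonempty because $0<\Theta<\omega$.

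(c) The domain $\Sigma=\{U>0\}\cap S^2$ is a disk. The Hessian $D^2U$ annihilates the radial direction and restricts to a trace-free Codazzi tensor on $\Sigma$. Its $(2,0)$-part is therefore a holomorphic quadratic differential.

Differentiating $|\nabla U|=1$ along $\Gamma$ shows that the mixed tangential-normal entry of $D^2U$ vanishes there. So the differential is real along $\Gamma$. It extends by reflection to the Riemann sphere, and hence vanishes. Thus $U$ is linear on its connected positive phase, with slope one. ∎

## 5. Rigidity of solutions with contractible phases

Let $B$ be a ball meeting $F$, or all of $\mathbb R^3$. Since $F$ has a collar, the Mayer–Vietoris sequence gives isomorphisms of reduced homology
$$\tilde H_j(F\cap B)\cong\tilde H_j(\Omega\cap B)\oplus\tilde H_j(Z\cap B), \tag{5.1}$$
compatible with inclusions of balls. Recall also that a compact surface with boundary and trivial reduced homology is a disk.

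*Proof of Theorem 2.1.* Assume $0\in F$. By Lemma 4.1, $u$ is globally Lipschitz. Every blow-down is homogeneous, with energy $\Theta=W(0,\infty)\ge\omega/2$. By (W2) and (W3),
$$R^{-3}|Z\cap B_R|\to\omega-\Theta .$$

Suppose first that $\Theta<\omega$, which is hypothesis (a). Lemma 4.3(b) applies to every blow-down. Hence $F$ is transversal to all large spheres, and it deformation retracts onto $F\cap\overline{B_R}$ for large $R$. By (5.1) this compact surface is a disk. So $\Gamma$ is connected, and Lemma 4.3(c) gives $\Theta=\omega/2$. Then $W(0,\cdot)$ is constant, and $u$ equals its blow-down. It is a half-space solution.

If $\Theta=\omega$, Lemma 4.3(a) gives the last assertion of the theorem. It remains to rule out $\Theta=\omega$ when $Z$ is convex.

Let $K$ be the recession cone of $Z$. Suppose that a blow-down is $s|x\cdot e|$ with $s>0$. This function is not harmonic near any point of the plane $e^\perp$, so every such point is a limit of points of $Z/R_k$. Hence $e^\perp\subset K$. Since $Z$ has density zero at infinity, it is a slab. Then $\Omega$ is disconnected, a contradiction.

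So every blow-down vanishes, and by (W3),
$$R^{-3}\int_{B_R}|\nabla u|^2\to0 . \tag{5.2}$$

If $K$ were a linear subspace, $Z$ would be the product of $K$ and a compact convex body, and $\Omega$ would have the homotopy type of a sphere. So there is $e\in K$ with $-e\notin K$.

On $F$ we have $\partial_eu\le0$. Thus $(\partial_eu)^+$, extended by zero, is subharmonic in $\mathbb R^3$, and it vanishes by (5.2). Moreover $\partial_eu\not\equiv0$, since $-e\notin K$.

The function $\varphi=-\partial_eu$ is therefore positive and harmonic in $\Omega$. It satisfies $\partial_\nu\varphi+H\varphi=0$ on $F$, where $\nu=\nabla u$ and $H=-u_{\nu\nu}$. By Hopf's lemma it is positive on $F$ too. The existence of such a function implies the stability inequality
$$\int_FH\psi^2\le\int_\Omega|\nabla\psi|^2\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^3).$$
By [CFFS], a classical solution in $\mathbb R^3$ satisfying this inequality has $D^2u=0$ in $\Omega$. This contradicts (5.2). ∎

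For Theorem 2.3 we need to know that the zero phase is thick. The following argument, by extension over skeleta, is standard in quantitative topology; see [Se].

**Lemma 5.1.** *Suppose that the phases are $\Lambda$-uniformly contractible in $B_1$. If $y\in F\cap B_{1/2}$ and $r\le1/8$, then $Z\cap B_r(y)$ contains a ball of radius $\kappa r$, where $\kappa=\kappa(\Lambda)>0$.*

*Proof.* Suppose that every ball of radius $\kappa r$ in $B_r(y)$ meets $\Omega$. Triangulate the cube $Q$ with center $y$ and side $r$ by simplices of diameter at most $\kappa r$. Send each vertex to a point of $\Omega$ within distance $\kappa r$.

Using Definition 2.2, extend this map successively over edges, triangles and tetrahedra. We obtain a continuous map $\Phi:Q\to\Omega$ with $|\Phi(x)-x|\le C(\Lambda)\kappa r$. If $C(\Lambda)\kappa<1/2$, then $\Phi$ has degree one at $y$. So $y\in\Phi(Q)\subset\Omega$, a contradiction. ∎

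*Proof of Theorem 2.3.* We claim that there is an integer $k=k(\Lambda)$ such that, for every $y\in F\cap B_{1/2}$, the solution is $\sigma_0$-flat in $B_r(y)$ for some $r\in[2^{-k^2}/8,\,1/8]$. The curvature bound then follows from Lemma 4.2(b).

Suppose that the claim fails for every $k$, with a solution $u_k$ and a point $y_k$. By Lemma 4.1 and (W2), $\omega/2\le W(y_k,r)\le C$ for $r\le1/8$. So $W(y_k,\cdot)$ oscillates by at most $C/k$ on one of the intervals
$$[2^{-k}t,t],\qquad t=2^{-jk}/8,\quad 0\le j<k.$$
Put $r_k=2^{-k/2}t$ and $\tilde u_k(x)=u_k(y_k+r_kx)/r_k$. A subsequence converges to a homogeneous variational solution. By Lemma 5.1, its energy satisfies
$$\omega/2\le\Theta\le(1-\kappa^3)\omega .$$

Lemma 4.3(b) shows that, for large $k$, the surface $F(\tilde u_k)$ is transversal to $\partial B_r$ for $1/2\le r\le2\Lambda$. Hence the inclusion
$$F(\tilde u_k)\cap B_1\to F(\tilde u_k)\cap B_\Lambda$$
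is a homotopy equivalence. By (5.1) and Definition 2.2, it also induces zero on reduced homology. So $F(\tilde u_k)\cap\overline{B_1}$ is a disk, and $\Gamma$ is connected.

By Lemma 4.3(c), the limit is a half-space solution. Then $u_k$ is $\sigma_0$-flat in $B_{r_k}(y_k)$ for large $k$, a contradiction.

For an entire solution, apply the estimate to $u(Rx)/R$ and let $R\to\infty$. The free boundary has zero curvature. It is connected by (5.1), so it is a plane. Uniqueness for the Cauchy problem then shows that $u$ is a half-space solution. ∎

## 6. Removable singularities in three dimensions

In this section we prove Theorem 2.4. We first show that the solution is flat at every scale, and then that its normal cannot drift from one scale to the next.

For $x\in B_1\setminus N_\delta$, let $\Sigma_x$ be the set of points having the same projection on $L$, and the same distance from $L$, as $x$. It is a circle or a sphere, and it is homologically nontrivial in $\mathbb R^3\setminus L$. So it cannot lie in either of the contractible phases. Since it is connected,
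$$\Sigma_x\cap F\ne\emptyset . \tag{6.1}$$

It follows that
$$u\le Cd,\qquad|\nabla u|\le C\qquad\text{in }B_{7/8}\setminus N_{2\delta}. \tag{6.2}$$
Indeed, if $\operatorname{dist}(x,Z)\le d(x)/64$, this is Lemma 4.1. Otherwise, move along $\Sigma_x$ to the first point at distance $d(x)/64$ from $Z$. Apply Lemma 4.1 there, and return to $x$ along a Harnack chain of bounded length.

Let $\zeta$ be a cutoff that vanishes on $N_{2\delta}$, equals one outside $N_{3\delta}$, and has $|\nabla\zeta|\le C/\delta$. Put $\bar u=\zeta u$ and $\bar\chi=\zeta1_\Omega$. By (6.2), $|\nabla\bar u|\le C$ and $\bar u\le Cd$ in $B_{7/8}$.

Test (4.1) with $\zeta X$, and test the equation $\Delta u=0$ with $\zeta^2u\varphi$. For $X$ and $\varphi$ compactly supported in $B_{7/8}$, this gives
$$\Big|\int(|\nabla\bar u|^2+\bar\chi)\operatorname{div}X-2\nabla\bar u\cdot DX\,\nabla\bar u\Big|\le C\int_{N_{3\delta}}\Big(|DX|+\frac{|X|}\delta\Big), \tag{6.3}$$
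$$\Big|\int\nabla\bar u\cdot\nabla(\varphi\bar u)\Big|\le C\int_{N_{3\delta}}\big(|\varphi|+\delta|\nabla\varphi|\big). \tag{6.4}$$

For $r\ge\delta$, a ball of radius $r$ meets $N_{3\delta}$ in volume at most $C\delta^2r$, and its boundary meets $N_{3\delta}$ in area at most $C\delta r$. Hence rescalings of $(\bar u,\bar\chi)$ at scales $r\gg\delta$ subconverge, as in (W3), to variational solutions, even across $L$.

Formula (W1) is derived by taking $X=(x-y)\varphi$ and letting $\varphi$ tend to the indicator of $B_r(y)$. With this choice the errors in (6.3) and (6.4) are at most $C\delta r^2$. So the Weiss energy of $(\bar u,\bar\chi)$ satisfies
$$\partial_rW(y,r)\ge-C\delta/r^2\qquad\text{for }y\in B_{3/4},\ \ \delta\le r\le1/16 . \tag{6.5}$$

**Lemma 6.1.** *Given $\sigma>0$, the following holds if $\varepsilon$ and $\delta$ are small enough and $K$ is large enough. For every $y\in F\cap B_{3/4}$ with $d(y)\ge K\delta$, and every $r\le1/16$, the pair $(\bar u,\bar\chi)$ is $\sigma$-flat in $B_r(y)$ with some normal $e(y,r)$. For $r\ge1/64$ one may take $e(y,r)=e_1$.*

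*Proof.* Consider solutions with $\varepsilon_k,\delta_k\to0$, points $y_k$ with $d(y_k)/\delta_k\to\infty$, and radii $r_k\le 1/16$.

In any limit of $(\bar u_k,\bar\chi_k)$, we have $\chi=1_{\{x_1>0\}}$. The limit function vanishes for $x_1\le0$ and is harmonic for $x_1>0$, because $L$ is removable. By (4.2) and uniqueness for the Cauchy problem, the limit is $x_1^+$. This settles the case in which $r_k$ stays bounded away from zero. It also shows that $W(y_k,1/16)\to\omega/2$.

For $r\le d(y_k)/2$ the ball $B_r(y_k)$ misses $N_{3\delta_k}$. In that range $W(y_k,r)$ is nondecreasing and at least $\omega/2$. For larger $r$ it decreases in total by at most $C\delta_k/d(y_k)$, by (6.5). Therefore $W(y_k,r)\to\omega/2$, uniformly for $r\le1/16$.

If $r_k\to0$, the rescalings about $y_k$ at scale $r_k$ thus subconverge to a homogeneous solution with $\Theta=\omega/2$. This is a half-space solution by Lemma 4.3(a). ∎

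Let $G=(\Omega\cup F)\cap B_{3/4}\cap\{d>K\delta\}$, and define the weight
$$w(x)=\Big(\frac{d(x)}{3/4-|x|}\Big)^{1/2}+\Big(\frac{K\delta}{d(x)}\Big)^{1/2}.$$

**Lemma 6.2.** *Given $\sigma>0$, we have $d\,|D^2u|\le\sigma w$ on $G$ if $\varepsilon$ and $\delta$ are small enough and $K$ is large enough.*

*Proof.* Consider solutions with $\varepsilon_k,\delta_k\to0$ and $K_k\to\infty$. Put $a_k=d\,|D^2u_k|$.

*Step 1: $\sup_Ga_k\to0$.* Let $x_k\in G$. By (6.1) there is a free boundary point on $\Sigma_{x_k}$. If $d(x_k)\to0$, Lemma 6.1 shows that the rescalings about that point at scale $d(x_k)$ subconverge to a half-space solution. If $d(x_k)$ stays bounded away from zero, we use the limit $x_1^+$ at unit scale instead. In both cases Lemma 4.2 makes the convergence smooth away from $L$. So $a_k(x_k)\to0$.

*Step 2: rescaling.* Suppose that $m_k=\sup_G a_k/w$ does not tend to zero, and pass to a subsequence on which it is bounded below. Each $m_k$ is finite, since $w\ge(K_k\delta_k)^{1/2}$. Choose $x_k$ with
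$$\lambda_k:=a_k(x_k)\ge m_kw(x_k)/2 .$$
By Step 1, $\lambda_k\to0$, and so $w(x_k)\to0$. Thus $d(x_k)$ is much larger than $K_k\delta_k$ and much smaller than $3/4-|x_k|$.

Rescale by $d(x_k)$ about the point of $L$ nearest to $x_k$, keeping the same notation. The solutions converge, smoothly away from $L$, to a half-space solution $(x\cdot e)^+$. Its boundary plane contains $L$, by (6.1). On compact subsets of $\mathbb R^3\setminus L$, for large $k$, the choice of $x_k$ gives
$$|D^2u_k|\le4\lambda_k\big(d^{-1/2}+d^{-3/2}\big),\qquad|D^2u_k(x_k)|=\lambda_k .$$

*Step 3: linearization.* Choose $z_k\in F(u_k)$ converging to a point off $L$. Put
$$e_k=\nabla u_k(z_k),\qquad v_k=\frac{u_k-e_k\cdot(x-z_k)}{\lambda_k}.$$
The functions $v_k$ are harmonic and locally bounded in $C^2$ away from $L$. Since $|\nabla u_k|=|e_k|=1$ on $F(u_k)$, they satisfy the oblique derivative condition
$$(\nabla u_k+e_k)\cdot\nabla v_k=0\quad\text{on }F(u_k).$$
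By the Schauder estimates they subconverge in $C^2$ up to the boundary, away from $L$.

The limit $v$ is harmonic in $\{x\cdot e>0\}$, and $\partial_ev=0$ on the boundary off $L$. Its Hessian is not identically zero, and
$$|D^2v|\le4\big(d^{-1/2}+d^{-3/2}\big).$$

Extend $v$ by even reflection. Integrating this bound twice shows that $v$ is locally bounded near $L$. So $v$ is harmonic in all of $\mathbb R^3$. The average of $d^{-1/2}+d^{-3/2}$ over a ball of radius $R\ge 1$ is $O(R^{-1/2})$. The mean value property now gives $D^2v\equiv0$, a contradiction. ∎

*Conclusion of the proof of Theorem 2.4.* Fix a small $\sigma$, and then fix $K\geq 3$ and take $\varepsilon\le\sigma/128$ and $\delta$ as in Lemmas 6.1 and 6.2. Let $C_1$ be a large absolute multiple of $K$. Set
$$F'=F\cap B_{5/8}\setminus N_{C_1\delta}.$$
We claim that
$$|e(y,r)-e_1|\le C\sigma\qquad\text{for }y\in F',\ r\le1/32 . \tag{6.6}$$

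Put $x_r=y+\frac r2e(y,r)$. Flatness gives $|e(y,r)-e(y,r/2)|\le C\sigma$. It also gives $\bar u\ge r/8$ on $B_{r/8}(x_r)$ and on the segment from $x_r$ to $x_{r/2}$.

Since $\bar u\le Cd$, the function $d$ is comparable to $r+d(y)$ on both sets. By the choice of $C_1$, they lie in $G$. Interior estimates give $|\nabla u(x_r)-e(y,r)|\le C\sigma$. Lemma 6.2 gives
$$|\nabla u(x_r)-\nabla u(x_{r/2})|\le C\sigma\, r\Big((r+d(y))^{-1/2}+(K\delta)^{1/2}(r+d(y))^{-3/2}\Big).$$
The sum of the right side over any dyadic sequence of radii below $1/32$ is at most $C\sigma$. Since $e(y,r)=e_1$ for $1/64\le r\le1/32$, (6.6) follows.

Now let $y,z\in F'$ and $r=|y-z|$. If $r\le1/64$, flatness in $B_{2r}(y)$ and (6.6) give $z_1-y_1\le C\sigma r$, because $\bar u(z)=0$. The same holds with $y$ and $z$ exchanged. If $r>1/64$, then $|z_1-y_1|\le2\varepsilon\le\sigma r$.

Thus $F'$ is contained in the graph of a function $g(x_2,x_3)$ with $|g|\le\varepsilon$ and Lipschitz constant at most $C\sigma$. We choose $\sigma$ so that $C\sigma\le\min(\gamma,1/2)$.

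Conversely, let $x\in B_{1/2}$ lie on this graph, with $d(x)>6C_1\delta$. Let $I$ be the segment $[-2\varepsilon,2\varepsilon]\times\{(x_2,x_3)\}$.

Suppose that $I$ comes within $C_1\delta$ of a point $p\in L$. By (6.1) there is $y\in F'$ with $|y-p|=d(y)=2C_1\delta$, provided $\delta_0$ is small. Both $x$ and $y$ lie on the graph, so $|x-y|\le4C_1\delta$. Then $d(x)\le6C_1\delta$, a contradiction.

So $I$ avoids $N_{C_1\delta}$. It joins $Z$ to $\Omega$, and therefore meets $F'$. The only point at which it can do so is $x$. The theorem follows with $C=6C_1$. ∎

## 7. A topologically one-dimensional semilinear solution

*Proof of Theorem 2.5.* Suppose that $\operatorname{supp}f\subset[-b,b]$. For $M\ge b+1$, put
$$P=\operatorname{Re}(x_1+ix_2)^3,\qquad h=M(x_3+P),\qquad E=\{|h|\le b+1\}.$$
Let $\mathcal N$ denote convolution with $1/(4\pi|x|)$. We claim that
$$\|\mathcal N1_E\|_\infty\le C/M, \tag{7.1}$$
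with $C$ depending only on $b$.

The change of variable $z\mapsto z^3$ shows that, for every $c\in\mathbb R$, the planar set $\{|P-c|\le T\}$ has area at most
$$\frac13\int_{|p-c|\le T}\int_{\mathbb R}(p^2+q^2)^{-2/3}\,dq\,dp\le CT^{2/3}.$$
The set $E$ has vertical thickness $2(b+1)/M$. The projection of $E\cap B_t(x)$ to the horizontal plane lies in a disk of radius $t$, and also in $\{|P+x_3|\le t+1\}$. Hence
$$|E\cap B_t(x)|\le\frac CM\min(t^2,t^{2/3}).$$
Integrating against $t^{-2}\,dt$ gives (7.1).

If $v$ is continuous and $\|v\|_\infty\le1$, then $f(h+v)$ is supported in $E$. By (7.1), for large $M$ the map
$$v\mapsto-\mathcal Nf(h+v)$$
is a contraction of this set of functions. Let $v$ be its fixed point. Then $u=h+v$ is a smooth solution of $\Delta u=f(u)$.

For $t>0$, the difference quotient $\psi=(u(\cdot+te_3)-u)/t$ is bounded. It satisfies
$$\psi=M-\mathcal N(q\psi),$$
where $|q|\le\|f'\|_\infty$ and $q$ is supported in $E\cup(E-te_3)$. By (7.1), $\|\psi-M\|_\infty\le(C/M)\|\psi\|_\infty$. So $\psi\ge M/2$ for large $M$.

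Thus $\partial_3u\ge M/2$, and $x\mapsto(u(x),x_1,x_2)$ is a diffeomorphism of $\mathbb R^3$. Finally, $u-h$ is bounded and $h$ is unbounded on every plane. So $u$ is not one-dimensional. ∎

If $U=\alpha x_1^+-\beta x_1^-$ with $\alpha,\beta>0$, regarded as a function of one variable, then $\Phi=(U^{-1}(u),x_1,x_2)$ is a homeomorphism and $u=U\circ\Phi$. So $u$ satisfies the hypothesis of [JK2, Conjecture 8.12].

## 8. Final remarks and open questions

We have not settled part (I) of the Question in full. By Theorem 2.1, a counterexample must have a nonconvex zero phase of density zero at infinity. By Theorem 2.3, its phases cannot be uniformly contractible.

**Question 8.1.** Is there an entire classical solution in $\mathbb R^3$ with contractible phases and a blow-down of the form $s|x\cdot e|$, $s\ge0$?

The following picture, which is only heuristic, suggests that there may be one. Take a doubly periodic solution whose zero phase is a lattice of bubbles touching at Alt–Caffarelli conical points. Resolve each conical point into either a neck or a gap, so that the necks form a one-ended spanning tree of the lattice. Both phases would then be contractible. We have no proof that such a solution exists.

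The examples of Theorem 1.2 tend to zero with $\tau$, by Remark 3.2. This leads to a sharper form of part (II).

**Question 8.2.** Does the curvature estimate for solutions in $B_1$ with contractible phases also fail under the assumption that $\sup_{B_r(y)}u\ge cr$ whenever $y\in F$ and $B_r(y)\subset B_1$?

## References

[AC] H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, *J. Reine Angew. Math.* 325 (1981).

[BK] J. Basulto and N. Kamburov, Nontrivial periodic solutions to the one-phase free boundary problem, arXiv:2610.05257.

[CFFS] H. Chan, X. Fernández-Real, A. Figalli and J. Serra, Global stable solutions to the free boundary Allen–Cahn and Bernoulli problems in 3D are one-dimensional, arXiv:2503.21245.

[CM] T. H. Colding and W. P. Minicozzi II, The space of embedded minimal surfaces of fixed genus in a 3-manifold IV; locally simply connected, *Ann. of Math.* 160 (2004).

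[DS] D. De Silva, Free boundary regularity for a problem with right hand side, *Interfaces Free Bound.* 13 (2011).

[FFS] X. Fernández-Real, E. Florit-Simon and J. Serra, Finite index solutions to the Bernoulli problem in three dimensions are axially symmetric, arXiv:2605.07913.

[FS] X. Fernández-Real and J. Serra, The stability conjecture for the Bernoulli problem in dimension four, arXiv:2609.05669.

[G] P. R. Garabedian, An example of axially symmetric flow with a free surface, in *Studies in Mathematics and Mechanics Presented to Richard von Mises*, Academic Press, 1954.

[HKM] C. Hines, J. Kolesar and P. McGrath, New homogeneous solutions for the one-phase free boundary problem, arXiv:2509.09409.

[JK1] D. Jerison and N. Kamburov, Structure of one-phase free boundaries in the plane, *Int. Math. Res. Not.* (2016).

[JK2] D. Jerison and N. Kamburov, Free boundaries subject to topological constraints, arXiv:1902.00158.

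[KN] D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, *Ann. Scuola Norm. Sup. Pisa* 4 (1977).

[KW] D. Kriventsov and G. S. Weiss, Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries, arXiv:2306.10131.

[MR] W. H. Meeks III and H. Rosenberg, The uniqueness of the helicoid, *Ann. of Math.* 161 (2005).

[N] J. C. C. Nitsche, Stationary partitioning of convex bodies, *Arch. Rational Mech. Anal.* 89 (1985).

[PZ] D. Parise and J. J. Zhu, Uniqueness of free boundary minimal annuli, arXiv:2609.17512.

[Se] S. Semmes, Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincaré inequalities, *Selecta Math.* 2 (1996).

[S1] R. Souam, Schiffer's problem and an isoperimetric inequality for the first buckling eigenvalue of domains on $\mathbb S^2$, *Ann. Global Anal. Geom.* 27 (2005).

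[S2] R. Souam, Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\mathbb S^2$, arXiv:2610.06386.

[W] G. S. Weiss, Partial regularity for weak solutions of an elliptic free boundary problem, *Comm. Partial Differential Equations* 23 (1998).
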